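\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{remark}{\underline{Remark}}[section]

\newcommand{\trace}{{\rm Tr}}
\newcommand{\rank}{{\rm Rank}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\st}{{\rm s.t.}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bO}{\mathbf{0}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}

\title{A Duality-Free Proof of SDR Tightness for MISO SWIPT Systems with Power Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the joint design of beamforming and power splitting (PS) for simultaneous wireless information and power transfer (SWIPT) in a multiple-input single-output (MISO) downlink. Shi, Liu, Xu, and Zhang showed by Lagrange duality that the semidefinite relaxation (SDR) of the power minimization problem is tight: at every optimal solution, each covariance matrix has rank one and each user meets both its decoding and its harvesting target exactly. We give a short proof of the full statement that uses only the Cauchy--Schwarz inequality and continuity. First, each user keeps one beam that is just strong enough for decoding. Next, the remaining covariance is shared equally among all users. Finally, the PS ratios are retuned so that a small fraction of this remainder can be switched off. At an optimum the remainder must therefore be zero.
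\end{abstract}

\section{Introduction}

In simultaneous wireless information and power transfer (SWIPT), one radio signal serves as both a data carrier and an energy source. A power splitting (PS) receiver \cite{ZhangHo} feeds an adjustable fraction of that signal to its decoder and harvests the rest. For a multiple-input single-output (MISO) downlink with such receivers, Shi, Liu, Xu, and Zhang \cite{Shi} minimized the transmit power subject to a signal-to-interference-plus-noise ratio (SINR) target and a harvested power target for each user. Their main result \cite[Proposition 4.1]{Shi} states that every optimal solution of the semidefinite relaxation (SDR) has rank-one covariance matrices and meets all targets with equality. The proof analyzes the optimal Lagrange multipliers. Optimality conditions were likewise used for a secure variant in \cite{Leng}, and the rank-one property was extended to systems with specific absorption rate (SAR) limits in \cite{SAR}.

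With SINR targets alone, tightness of the SDR is classical \cite{Bengtsson}. The difficulty in SWIPT is that interference supplies energy, so the part of a user's covariance that is useless to that user cannot simply be deleted. Two known constructions address related situations. Liu \emph{et al.} \cite[Theorem 1 and (33)]{LiuRadar} extract one beam from each covariance matrix and assign the remainder to a dedicated radar signal; see \cite{Guo}, \cite{Li} for recent uses with energy harvesting. This yields \emph{some} rank-one optimum, and it needs an auxiliary signal that the model of \cite{Shi} does not have. In the opposite direction, Wu and Zhang \cite{WuZhang} merge a dedicated energy covariance into one user's covariance, and Attiah and Yu \cite{Attiah} share a dedicated sensing covariance equally among all users. Such merging can raise the ranks, so the rank-one conclusion is obtained separately, from an earlier theorem in \cite{WuZhang} and under an additional assumption in \cite{Attiah}.

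In this paper, we prove \cite[Proposition 4.1]{Shi} by a single perturbation of an optimal solution. We borrow the extraction formula of \cite{LiuRadar}, rescaled so that each SINR target is met exactly, and the equal sharing of \cite{Attiah}. We also borrow from \cite[Appendix D]{Shi}, where it is applied to users already decoupled by zero-forcing, the device of moving a PS ratio to pass slack from one constraint to the other. What we add is the observation that equal sharing gives SINR slack to \emph{every user who receives any power from the remainder}. These are the only users affected when the remainder is reduced, so a nonzero remainder always permits a strict power saving. This gives the ranks and the SINR equalities together, without multipliers, a constraint qualification, or a rank reduction theorem. We are not aware of an earlier proof of the proposition that avoids duality.

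Section II recalls the model and its relaxation. Section III records that the relaxed minimum is attained. Section IV states the main result and compares the two proofs, and Section V gives a summary. The proofs are in the appendices.

\emph{Notations}: $\trace(\bA)$, $\rank(\bA)$ and $\bA^H$ stand for the trace, rank and conjugate transpose of $\bA$. For Hermitian matrices, $\bA\succeq\bB$ or $\bB\preceq\bA$ says that $\bA-\bB$ is positive semidefinite. We write $\bI$ for the identity matrix and $\|\cdot\|$ for the Euclidean norm. The indices $j$ and $k$ run over $1,\ldots,K$.

\section{System Model and Problem Formulation}

We use the model of \cite{Shi}. A base station with $N_t$ antennas serves $K\geq1$ single-antenna users. User $k$ has channel $\bh_k\in\mathbb{C}^{N_t}$, antenna noise power $\sigma_k^2\geq0$, decoder noise power $\delta_k^2>0$, and conversion efficiency $\zeta_k\in(0,1]$. Its SINR target is $\gamma_k>0$ and its harvested power target is $e_k>0$. The channels are arbitrary, and no relation between $K$ and $N_t$ is assumed. If user $k$ is served by the beam $\bv_k$ and sends the fraction $\rho_k$ of its received power to the decoder, the design problem is
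\begin{equation}\label{eq:P}
\begin{split}
\min_{\{\bv_k,\rho_k\}} &~~ \sum_k\|\bv_k\|^2\\
\st &~~ \frac{\rho_k|\bh_k^H\bv_k|^2}{\rho_k\sum_{j\neq k}|\bh_k^H\bv_j|^2+\rho_k\sigma_k^2+\delta_k^2}\geq\gamma_k,~~\forall k,\\
&~~ \zeta_k(1-\rho_k)\Big(\sum_j|\bh_k^H\bv_j|^2+\sigma_k^2\Big)\geq e_k,~~\forall k,\\
&~~ 0<\rho_k<1,~~\forall k.
\end{split}
\end{equation}

The SDR replaces each $\bv_k\bv_k^H$ by a matrix $\bX_k\succeq\bO$ of any rank. Denote the useful power and the total power received by user $k$ by
\begin{equation}\label{eq:ar}
a_k\triangleq\bh_k^H\bX_k\bh_k,\qquad
r_k\triangleq\bh_k^H\Big(\sum_j\bX_j\Big)\bh_k+\sigma_k^2 .
\end{equation}
Interference plus antenna noise then has power $r_k-a_k$, and the SDR reads
\begin{subequations}\label{eq:SDR}
\begin{align}
\min_{\{\bX_k,\rho_k\}} &~~ \sum_k\trace(\bX_k)\\
\st &~~ \Big(1+\frac1{\gamma_k}\Big)a_k\geq r_k+\frac{\delta_k^2}{\rho_k},~~\forall k,\label{eq:SINR}\\
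&~~ r_k\geq\frac{e_k}{\zeta_k(1-\rho_k)},~~\forall k,\label{eq:EH}\\
&~~ \bX_k\succeq\bO,~~0<\rho_k<1,~~\forall k.
\end{align}
\end{subequations}
This is the relaxation of \cite[Section IV]{Shi}, with $a_k$ added to both sides of the SINR constraint and $\sigma_k^2$ added to both sides of the harvested power constraint.

\section{When Is the Relaxed Minimum Attained?}

Since the PS ratios range over an open interval, we first note that an optimal solution exists.

\begin{lemma}\label{lem:exist}
If problem \eqref{eq:SDR} is feasible, then its minimum is attained.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:exist}.
\end{IEEEproof}

Lemma \ref{lem:exist} serves only to pass from the relaxation back to problem \eqref{eq:P}. The proof of the main result does not use it.

\section{Structure of the Optimal Solution}

The following is the main result of \cite{Shi}.

\begin{proposition}\label{pro:main}
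Every optimal solution $\{\bX_k,\rho_k\}$ of problem \eqref{eq:SDR} has the following properties:
\begin{itemize}
\item[1)] equality holds in \eqref{eq:SINR} and \eqref{eq:EH} for all $k$;
\item[2)] $\rank(\bX_k)=1$ for all $k$.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

Tightness follows at once. If problem \eqref{eq:P} is feasible, so is its relaxation, which then has an optimal solution by Lemma \ref{lem:exist}. By Proposition \ref{pro:main}, any such solution has the form $\{\bv_k\bv_k^H,\rho_k\}$. The point $\{\bv_k,\rho_k\}$ is feasible for \eqref{eq:P} and attains the lower bound given by \eqref{eq:SDR}, so it is globally optimal.

\begin{remark}
The proof in \cite[Appendix C]{Shi} uses Slater's condition and strong duality to obtain multipliers $\lambda_k$ and $\mu_k$ for \eqref{eq:SINR} and \eqref{eq:EH}. It excludes three patterns of vanishing multipliers, and it shows that $\bI+\sum_j(\lambda_j-\mu_j)\bh_j\bh_j^H$ is positive definite, which takes an argument because of the terms $-\mu_j$. It ends with complementary slackness and a rank count for the dual matrices. Appendix \ref{app:main} replaces these steps by following two scalars per user along the line segment \eqref{eq:path}.
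\end{remark}

\begin{remark}
Retuning the PS ratios is essential, because part 2) is false when they are fixed. Take $K=N_t=2$, let $\bh_1,\bh_2$ be the standard basis vectors, and set $\sigma_k^2=0$, $\delta_k^2=\zeta_k=\gamma_k=1$ and $e_k=2$. With $\rho_k=1/2$, the constraints are $2a_k\geq r_k+2$ and $r_k\geq4$, and the objective is $r_1+r_2$. The rank-two pair $\bX_1=\diag(3,1)$, $\bX_2=\diag(1,3)$ is thus optimal for these ratios, with power $8$. The construction of Appendix \ref{app:main} gives the beams $\bv_k=\sqrt3\,\bh_k$ and the remainder $\bY=\bI$. After both ratios are lowered to $1/3$, the beams alone are feasible, with power $6$.
\end{remark}

\begin{remark}
The perturbation only decreases the total covariance $\bS=\sum_k\bX_k$ in the semidefinite order. Hence the same proof gives Proposition \ref{pro:main} for any objective $f(\bS)$ and any additional constraint $\bS\in\mathcal{C}$, provided that
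\[
\bS\in\mathcal{C},\quad \bO\preceq\bS'\preceq\bS,\quad \bS'\neq\bS
\quad\Longrightarrow\quad
\bS'\in\mathcal{C},\quad f(\bS')<f(\bS).
\]
Neither $f$ nor $\mathcal{C}$ needs to be convex, and strict feasibility is not required. In particular, one may impose any limits $\trace(\bA_l\bS)\leq P_l$ with $\bA_l\succeq\bO$, such as per-antenna power limits or SAR limits of the kind treated in \cite[Theorem 2]{SAR}.
\end{remark}

\section{Conclusion}

This paper has given an elementary proof of the SDR tightness theorem of \cite{Shi}, for every optimal solution and including both families of equalities. The proof also explains the result: whatever is transmitted beyond one just-sufficient beam per user can be turned into SINR slack for all who receive it, and power splitting turns that slack into a power saving.

\appendices

\section{Proof of Lemma \ref{lem:exist}}\label{app:exist}

Let $P$ be the objective value at some feasible point, and consider the feasible points of value at most $P$. On this set the matrices $\bX_k\succeq\bO$ are bounded, and hence so are $a_k$ and $r_k$. Then \eqref{eq:SINR} bounds $1/\rho_k$ and \eqref{eq:EH} bounds $1/(1-\rho_k)$, so each $\rho_k$ lies in a fixed closed subinterval of $(0,1)$. The constraint functions are continuous there. The set is therefore nonempty and compact, and the objective attains its minimum on it.

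\section{Proof of Proposition \ref{pro:main}}\label{app:main}

Let $\{\bX_k,\rho_k\}$ be optimal, with $a_k$ and $r_k$ as in \eqref{eq:ar}.

First, we extract one beam per user. Let $s_k$ be the useful power that user $k$ needs, defined by
\begin{equation}\label{eq:s}
\Big(1+\frac1{\gamma_k}\Big)s_k=r_k+\frac{\delta_k^2}{\rho_k}.
\end{equation}
Then $0<s_k\leq a_k$ by \eqref{eq:SINR}. Put $\bv_k\triangleq(\sqrt{s_k}/a_k)\bX_k\bh_k$, so that $|\bh_k^H\bv_k|^2=s_k$. For every vector $\bu$, the Cauchy--Schwarz inequality gives
\[
|\bu^H\bv_k|^2=\frac{s_k}{a_k^2}\,|\bu^H\bX_k\bh_k|^2\leq\frac{s_k}{a_k}\,\bu^H\bX_k\bu\leq\bu^H\bX_k\bu .
\]
Thus each summand of the remainder $\bY\triangleq\sum_k(\bX_k-\bv_k\bv_k^H)$ is positive semidefinite.

Next, we share the fraction $t\in[0,1]$ of the remainder equally among the users:
\begin{equation}\label{eq:path}
\bX_k(t)\triangleq\bv_k\bv_k^H+\frac tK\,\bY\succeq\bO,
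\qquad\text{so that}\qquad
\sum_k\bX_k(t)=\sum_k\bX_k-(1-t)\bY .
\end{equation}
With $y_k\triangleq\bh_k^H\bY\bh_k\geq0$, the useful and total powers of user $k$ become
\[
a_k(t)=s_k+\frac tK\,y_k,\qquad r_k(t)=r_k-(1-t)y_k .
\]
\begin{itemize}
\item If $y_k=0$, these equal $s_k$ and $r_k$, so user $k$ satisfies \eqref{eq:SINR} and \eqref{eq:EH} for every $t$ with its original PS ratio.
\item If $y_k>0$, then $a_k(1)>s_k$ and $r_k(1)=r_k$. So at $t=1$, constraint \eqref{eq:SINR} is strict by \eqref{eq:s}, and \eqref{eq:EH} holds. Lowering $\rho_k$ slightly makes both strict. With this new ratio fixed, both remain strict for all $t$ near $1$.
\end{itemize}
Each ratio appears only in its own user's constraints, so $\{\bX_k(t)\}$ with these ratios is feasible for some $t<1$. Its power is below the optimum by $(1-t)\trace(\bY)$, which forces $\trace(\bY)=0$. Every summand of $\bY$ therefore vanishes, that is, $\bX_k=\bv_k\bv_k^H$ and hence $a_k=s_k>0$. This proves that, at every optimal solution, $\rank(\bX_k)=1$ and \eqref{eq:SINR} is an equality for all $k$.

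Finally, if \eqref{eq:EH} were strict for some $k$, raising $\rho_k$ slightly would give an optimal solution at which \eqref{eq:SINR} is strict, since $\delta_k^2>0$. This has just been excluded, so \eqref{eq:EH} is also an equality for all $k$. \hfill$\blacksquare$

\end{document}
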